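\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pr}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title[The ground band of a moving atom]{The ground band of a hydrogen atom moving across a constant magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two oppositely charged particles of arbitrary finite masses in a constant magnetic field in $\R^3$. They interact through the Coulomb potential, or through any attractive axially symmetric potential that increases with their transverse separation. The Hamiltonian of a neutral pair is fibered over the pseudomomentum. We prove that the lowest eigenvalue is simple in every fiber and is a strictly increasing function of the length $k$ of the transverse pseudomomentum. Its only critical point is a nondegenerate minimum at $k=0$, and the transverse effective mass is finite and larger than the total mass. For the Coulomb and Yukawa potentials we prove that the eigenvalue is strictly concave in $k^2$, and we deduce an explicit lower bound on the current carried by the atom. For a charged pair we order the lowest levels of all symmetry sectors and identify the ground state. There is no restriction on the field strength or on the mass ratio.
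\end{abstract}

\maketitle
\tableofcontents

\noindent{\bf Mathematics Subject Classification:} 35J10, 81Q10, 81V45.\\
{\bf Keywords:} magnetic field, two-body problem, pseudomomentum, band function, effective mass.

\section{Introduction: Moving atoms and their dispersion law}

The energy of a free atom of mass $M$ and momentum $K$ is its rest energy plus $K^2/2M$. A constant magnetic field destroys this law. A neutral atom still has a conserved vector $K$, the pseudomomentum, but motion across the field pulls the charges apart and the internal state depends on $K$. The lowest energy $\cE(K)$ at fixed $K$ governs the transport of hydrogen in the atmospheres of neutron stars, and of excitons in semiconductors.

The reduction to fixed $K$ was used by Gor'kov and Dzyaloshinskii \cite{GD}, and was put on a rigorous basis by Avron, Herbst and Simon \cite{AHS1} in 1978. It underlies the scattering theory of neutral clusters \cite{GL}. The function $\cE$ has been computed in the limit of strong fields \cite{GD,LL} and, numerically, in many other regimes \cite{VLB,LS,Pot,ET}. The picture drawn from this work is that the lowest level is nondegenerate, is smallest at $K=0$, and rises with the transverse pseudomomentum towards the ionization threshold, while the atom changes from a centered to a decentered shape.

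Much less has been proved. Avron, Herbst and Simon \cite{AHS2} showed that the ground state of hydrogen with an infinitely heavy nucleus has zero angular momentum; see also \cite{GS,S}. This takes care of the fiber $K=0$. For unequal masses and general fields, we know of no proof that the lowest level is simple in the other fibers, that it is monotone, or even that $\cE(K)\geq\cE(0)$. The obstacle is that these fibers are neither real nor rotationally symmetric, so their ground states are not positive functions. The difficulty is genuine: magnetic ground states can carry angular momentum \cite{LO}, and they can be degenerate \cite{BFG}.

In this article we prove the whole picture. Let $\bB=(0,0,B)$ with $B>0$, let $A(x)=\frac12\bB\times x$, and consider on $L^2(\R^6)$ the operator
\begin{equation}\label{H}
H=\frac{\pi_1^2}{2m_1}+\frac{\pi_2^2}{2m_2}+V(x_1-x_2),\qquad \pi_j=p_j-q_jA(x_j),
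\end{equation}
with masses $m_1,m_2>0$ and charges $q_1>0>q_2$. We write $r=x_1-x_2=(x,y,z)$ and $\rho=(x^2+y^2)^{1/2}$. The following assumption is in force throughout.

\medskip\noindent
{\bf (V)} The potential $V=V(\rho,z)$ is real, belongs to $C^1(\R^3\setminus\{0\})$, is not identically zero and tends to zero at infinity. Moreover,
$$
\partial_\rho V\geq0,\qquad |V|\leq C(1+|r|^{-1}),\qquad |\nabla V|\leq C(1+|r|^{-2}).
$$

\noindent
It follows that $V\leq0$, and that $\partial_\rho V>0$ on a nonempty open set. Some results need a second assumption.

\medskip\noindent
{\bf (G)} $V(r)=-\int_0^\infty e^{-t|r|^2}d\nu(t)$ for a positive measure $\nu$ on $(0,\infty)$.

\medskip\noindent
Both hold for $V=-Ze^{-\kappa|r|}/|r|$ with $Z>0$ and $\kappa\geq0$. In that case $d\nu=Z(\pi t)^{-1/2}e^{-\kappa^2/4t}dt$.

For a neutral pair one has $\cE(K)=\omega(|K_\perp|)+K_z^2/2M$, where $M=m_1+m_2$. We prove that the band function $\omega$ is a simple eigenvalue, is real analytic, and satisfies
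\begin{equation}\label{main}
0<\omega'(k)<\frac kM\quad(k>0),\qquad 0<\omega''(0)<\frac1M .
\end{equation}
Under (G) we also prove that $\omega'(k)/k$ is strictly decreasing, and for the Coulomb potential we bound $\omega'(k)$ from below explicitly. For a charged pair, such as the ion ${\rm He}^+$, the variable $k$ is replaced by an integer, and we prove the discrete counterpart of \eqref{main}. We make no claim about excited bands or about atoms with several electrons.

\subsection{Relation to the Iwatsuka model}

Hislop and Soccorsi \cite{HS} showed that the band functions of a planar magnetic step are increasing, and deduced lower bounds on the currents along the step. Their fiber potential is $(k-\beta(x))^2$, so the Feynman--Hellmann integrand changes sign. They trade the derivative in $k$ for a derivative in $x$ and integrate by parts. This moves the integral to the place where translation invariance is broken, and leads to an expression of evident sign.

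We use the same idea. Our fiber potential contains $(k-Bx)^2$, and it is $V$ that breaks translation invariance. The outcome is the pair of formulas
\begin{equation}\label{two}
\omega'(k)=\frac1M\langle\psi,(k-Bx)\psi\rangle=\frac1B\langle\psi,(\partial_xV)\psi\rangle .
\end{equation}
The second is the familiar drift of a charge in crossed fields. In \cite{HS} the sign is then found from an ordinary differential equation on two half-lines, a tool that is missing here. We observe instead that the fiber operator has the Perron--Frobenius property once the polar angle is replaced by the angular momentum. In that representation both $x$ and $\partial_xV$ have nonnegative kernels, and \eqref{two} yields both bounds on $\omega'$.

Two further devices are borrowed. Ordering levels by commutator identities is classical; compare \cite{GS}. Obtaining concavity in $k^2$ from a superposition of Gaussians is an idea we know from Polzer's work on the Fr\"ohlich polaron \cite{Pol}.

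\subsection{Contents}

Section \ref{sec:fiber} contains the fiber decomposition and the positivity of the ground states. The main result, Theorem \ref{thm:mono}, is proved in section \ref{sec:deriv}. Section \ref{sec:concave} deals with concavity and with the quantitative lower bound. These are applied to currents and to the asymptotic velocity in section \ref{sec:current}. Charged pairs are treated in section \ref{sec:ion}.

\subsection{Notation}

We set $\mu=m_1m_2/M$, $m_*=\max(m_1,m_2)$ and $Q=q_1+q_2$. Cylindrical coordinates of $r$ are $(\rho,\theta,z)$. We write $\zeta=x+iy$ and $L=xp_y-yp_x$, and $w^\pm=w_x\pm iw_y$ for a vector $w$. The half-plane $S=\{(\rho,z):\rho>0\}$ carries the measure $d\sigma=\rho\,d\rho\,dz$ and the operator $\Delta_S=\partial_\rho^2+\rho^{-1}\partial_\rho+\partial_z^2$. Inner products are linear in the second argument. The standard facts of perturbation theory that we use can be found in \cite{RS}.

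\section{Preliminary analysis of the fiber operators}\label{sec:fiber}

\subsection{Separation of the center of mass}

We recall the reduction of \cite{GD,AHS1}. Let $X=(m_1x_1+m_2x_2)/M$, and let $P$ and $p$ be the momenta conjugate to $X$ and $r$. Put
$$
q=\frac{q_1m_2-q_2m_1}{M}>0,\qquad \gamma=\frac{q_1m_2^2+q_2m_1^2}{M^2},\qquad \Pi=P-QA(X).
$$
Then $\pi_1+\pi_2=\Pi-qA(r)$ and $(m_2\pi_1-m_1\pi_2)/M=p-qA(X)-\gamma A(r)$. Conjugation by $e^{-iqA(r)\cdot X}$ replaces $P$ by $P-qA(r)$ and $p$ by $p+qA(X)$. It therefore transforms $H$ into
\begin{equation}\label{red}
\frac1{2\mu}(p-\gamma A(r))^2+\frac1{2M}(\Pi-q\,\bB\times r)^2+V(r).
\end{equation}

Until section \ref{sec:ion} the pair is neutral. Absorbing the charge into $B$, we take $q_1=-q_2=1$. Then $q=1$, $\Pi=P$ and $\gamma=(m_2-m_1)/M$, so that
$$
\gamma^2+4\mu/M=1,\qquad 1-|\gamma|=2\mu/m_*>0 .
$$
A Fourier transform in $X$ turns \eqref{red} into $\int^\oplus H(K)\,dK$, where $H(K)$ acts on $L^2(\R^3)$ and is given by \eqref{red} with $\Pi=K$. After a rotation about the $z$-axis, $H(K)$ becomes $h(|K_\perp|)+K_z^2/2M$, where
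\begin{align}
h(k)&=\frac1{2\mu}(p-\gamma A)^2+\frac{(k-Bx)^2+B^2y^2}{2M}+V \label{h1}\\
&=g+\frac{p_z^2}{2\mu}-\gamma\Sigma L-\frac{kB}{M}x+\frac{k^2}{2M}+V. \label{h2}
\end{align}
Here
$$
g=\frac{p_x^2+p_y^2}{2\mu}+\frac{B^2\rho^2}{8\mu},\qquad \Sigma=\frac B{2\mu}.
$$
We denote by $h^0(k)$ the same operator with $V=0$, and we define the band function by $\omega(k)=\inf\sigma(h(k))$. A rotation by $\pi$ shows that it is even.

\subsection{Domain and spectrum}

On the subspace $L=l$, the eigenvalues of the oscillator $g$ are $\Sigma(2n+|l|+1)$, $n\geq0$. Hence $\Sigma|L|\leq g-\Sigma$, and
\begin{equation}\label{coerc}
h^0(0)-\Sigma\geq\frac{2\mu}{m_*}(g-\Sigma)\geq0 .
\end{equation}
The term $\gamma\Sigma L$ has relative bound $|\gamma|<1$ with respect to $g+p_z^2/2\mu$, while $x$ and $V$ have relative bound zero. Thus $h(k)$ is a self-adjoint analytic family of type (A) on
$$
\cD=\{\psi\in H^2(\R^3):\rho^2\psi\in L^2\},
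$$
with form domain $\{\psi\in H^1(\R^3):\rho\psi\in L^2\}$.

Let $T$ be a linear combination of $x,y,p_x,p_y$, and let $h=h(k)$. For $u,w\in\cD$ we have
\begin{equation}\label{comm}
\langle hw,Tu\rangle-\langle T^*w,hu\rangle=\langle w,[h,T]u\rangle .
\end{equation}
Indeed, this holds on the core $C_0^\infty(\R^3)$ because $V\in W^{1,1}_{\rm loc}$, and both sides are continuous on $\cD\times\cD$. The term containing $\nabla V$ is controlled by (V) and Hardy's inequality. The same is true of $h(0)+\gamma\Sigma L$.

The operator $\tau=p_x-\gamma By/2$ commutes with all components of $p-\gamma A$. It generates magnetic translations in the $x$-direction, and \eqref{h1} gives
\begin{equation}\label{shift}
e^{ik\tau/B}h(k)e^{-ik\tau/B}=h^0(0)+V(x+k/B,y,z).
\end{equation}
Since $V$ is relatively compact, the essential spectrum of $h(k)$ is $[\Sigma,\infty)$.

There is always an eigenvalue below $\Sigma$, by an argument that we shall use three times. Suppose that $h^0=h_\perp+p_z^2/2\mu$, and that the lowest eigenvalue $\Lambda$ of $h_\perp$ has a normalized eigenfunction $\varphi(x,y)$ which is nonzero almost everywhere. In the state $\epsilon^{1/2}e^{-\epsilon|z|}\varphi$, the quadratic form of $h^0+V-\Lambda$ takes the value
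\begin{equation}\label{trial}
\frac{\epsilon^2}{2\mu}+\epsilon\int_{\R^3}V|\varphi|^2e^{-2\epsilon|z|}\,dr .
\end{equation}
This is negative for small $\epsilon>0$. For $h^0(k)$ the function $\varphi$ is a Gaussian, so $\omega(k)<\Sigma$ and $\omega(k)$ is a discrete eigenvalue.

\subsection{Positivity in the angular momentum representation}

We write
\begin{equation}\label{exp}
\psi=(2\pi)^{-1/2}\sum_{l\in\Z}f_l(\rho,z)e^{il\theta}.
\end{equation}
For a real function $G(\rho,z)$ we then have
\begin{equation}\label{cos}
\langle\psi,G\cos\theta\,\psi\rangle=\sum_l{\rm Re}\int_SG\,\overline{f_l}f_{l+1}\,d\sigma .
\end{equation}
Consequently the quadratic form of $h(k)$ is
\begin{equation}\label{form}
\mathfrak t[f]=\sum_l\int_S\Big(\frac{|\nabla f_l|^2}{2\mu}+W_l|f_l|^2\Big)d\sigma-2\sum_lc_l\,{\rm Re}\int_S\rho\,\overline{f_l}f_{l+1}\,d\sigma,
\end{equation}
with
$$
W_l=\frac1{2\mu}\Big(\frac l\rho-\frac{\gamma B\rho}2\Big)^2+\frac{B^2\rho^2+k^2}{2M}+V,\qquad c_l=\frac{kB}{2M}.
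$$
The magnetic term has become part of a real potential. The form domain is defined by the finiteness of $\sum_l\int_S(|\nabla f_l|^2+(1+\rho^2+l^2\rho^{-2})|f_l|^2)\,d\sigma$, so it is stable under $f\mapsto|f|:=(|f_l|)_l$.

\begin{lemma}\label{lem:PF}
Let $l$ run over a set of consecutive integers, and let $\mathfrak t$ be a closed semibounded form of the type \eqref{form}, with real $W_l\in C^1(S)$ and $c_l>0$. Suppose that its domain contains the finite sequences of functions in $C_0^\infty(S)$, and is stable under $f\mapsto\overline f$ and $f\mapsto|f|$. If the bottom $E$ of the spectrum is an eigenvalue, then it is simple, and it has an eigenvector whose components are all strictly positive on $S$.
\end{lemma}

\begin{proof}
The eigenspace is spanned by real vectors. Let $f$ be one of them. Since $\mathfrak t[|f|]\leq\mathfrak t[f]$, the vector $|f|$ also lies in the eigenspace. Each of the nonnegative vectors $u=|f|\pm f$ therefore solves
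\begin{equation}\label{system}
\Big(-\frac1{2\mu}\Delta_S+W_l-E\Big)u_l=\rho\,(c_{l-1}u_{l-1}+c_lu_{l+1})\geq0\quad\text{on }S,
\end{equation}
where absent components are read as zero. By elliptic regularity $u_l\in C^2(S)$. By the strong maximum principle, $u_l$ is either strictly positive or identically zero. In the second case \eqref{system} forces its neighbors to vanish. Thus either $u=0$ or all its components are positive. Since $(|f_l|+f_l)(|f_l|-f_l)=0$, one of the two vectors is zero, and $f$ has a strict sign. Two such vectors cannot be orthogonal, so $E$ is simple.
\end{proof}

The lemma applies to $h(k)$ for $k>0$. At $k=0$ the components decouple and must be compared. The result is essentially that of \cite{AHS2,GS}, and we include a short proof.

\begin{lemma}\label{lem:zero}
The eigenvalue $\omega(0)$ is simple. Its eigenfunction does not depend on $\theta$ and may be chosen positive on $S$.
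\end{lemma}

\begin{proof}
Let $e_l$ be the bottom of the spectrum of $G=h(0)+\gamma\Sigma L$ on the subspace $L=l$. Then $e_{-l}=e_l$, and $e_{l+1}\geq e_l$ for $l\geq0$ because of the centrifugal term. By \eqref{trial} and Lemma \ref{lem:PF} with a single component, $e_l$ is a simple eigenvalue in that subspace. Its eigenfunction $u_l$ is $e^{il\theta}$ times a positive function. Fix $l\geq0$ and set $\eta=e_{l+1}-e_l\geq0$. The numbers
$$
D=\langle u_{l+1},\zeta u_l\rangle,\qquad F=\langle u_{l+1},e^{i\theta}(\partial_\rho V)u_l\rangle
$$
are positive. We apply \eqref{comm} to
$$
[G,\zeta]=-\frac i\mu p^+,\qquad [G,p^+]=i\Big(\frac{B^2}{4\mu}\zeta+e^{i\theta}\partial_\rho V\Big),
$$
and find $\eta^2D=\Sigma^2D+F/\mu$. Hence $\eta>\Sigma$. For $l\neq0$, the spectrum of $h(0)$ on the subspace $L=l$ thus begins at $e_l-\gamma\Sigma l>e_0+(1-|\gamma|)\Sigma|l|$.
\end{proof}

Analytic perturbation theory now gives the following.

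\begin{pr}\label{pr:simple}
For every $k\in\R$, $\omega(k)$ is a simple isolated eigenvalue of $h(k)$, and $\omega$ is real analytic. For $k>0$ there is a normalized eigenfunction $\psi(k)$ whose components $f_l(k)$, $l\in\Z$, are all strictly positive on $S$.
\end{pr}

\section{The derivative of the band function}\label{sec:deriv}

We begin with the two formulas \eqref{two}. Let $k\geq0$ and $\psi=\psi(k)$. The Feynman--Hellmann theorem and \eqref{h1} give
\begin{equation}\label{FH}
\omega'(k)=\frac1M\langle\psi,(k-Bx)\psi\rangle .
\end{equation}
The $k$-derivative of the term $(k-Bx)^2$ is $-1/B$ times its $x$-derivative. To integrate by parts, we use \eqref{comm} with $u=w=\psi$ and $T=\tau$. The left side vanishes, and
$$
[h(k),\tau]=i\Big(\partial_xV-\frac BM(k-Bx)\Big).
$$
Therefore
\begin{equation}\label{drift}
\omega'(k)=\frac1B\langle\psi,(\partial_xV)\psi\rangle .
\end{equation}
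Now $x=\rho\cos\theta$ and $\partial_xV=(\partial_\rho V)\cos\theta$. By \eqref{cos}, these two formulas become
\begin{align}
\frac kM-\omega'(k)&=\frac BM\sum_l\int_S\rho\,f_lf_{l+1}\,d\sigma,\label{up}\\
\omega'(k)&=\frac1B\sum_l\int_S(\partial_\rho V)f_lf_{l+1}\,d\sigma.\label{low}
\end{align}
For $k>0$, every term on the right is positive.

\subsection{The top of the band}

We next locate the limit of $\omega$ at infinity, with a rate that is needed later.

\begin{lemma}\label{lem:top}
Suppose that $V\geq-\epsilon-Z/|r|$ with $\epsilon\geq0$ and $Z>0$. Then
$$
\omega(k)\geq\Sigma-\epsilon-\frac{4ZB}{k},\qquad k\geq4Zm_* .
$$
\end{lemma}

\begin{proof}
Let $w=(x+k/B,y)$. The planar vector field $Y=w/|w|-(1,0)$ satisfies ${\rm div}\,Y=1/|w|$ and $|Y|\leq2B\rho/k$. For $\phi\in C_0^\infty(\R^3)$, an integration by parts gives
$$
\int\frac{|\phi|^2}{|w|}\,dr\leq\frac{4B}{k}\|\rho\phi\|\,\|\nabla_\perp\phi\|\leq\frac{8\mu}{k}\langle\phi,g\phi\rangle .
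$$
By \eqref{shift} and \eqref{coerc}, $h(k)$ is therefore unitarily equivalent to an operator bounded below by
$$
\Sigma-\epsilon+\Big(\frac{2\mu}{m_*}-\frac{8Z\mu}k\Big)(g-\Sigma)-\frac{8Z\mu}{k}\Sigma .
$$
The term containing $g-\Sigma$ is nonnegative when $k\geq4Zm_*$, and $8\mu\Sigma=4B$.
\end{proof}

\subsection{Strict monotonicity and the effective mass}

\begin{theorem}\label{thm:mono}
Assume {\rm (V)}, and let $B,m_1,m_2>0$ be arbitrary. Then:
\begin{itemize}
\item[(i)] $0<\omega'(k)<k/M$ for every $k>0$;
\item[(ii)] $0<\omega''(0)<1/M$;
\item[(iii)] $\omega(k)\to\Sigma$ as $k\to\infty$.
\end{itemize}
In particular, the only critical point of $\cE(K)=\omega(|K_\perp|)+K_z^2/2M$ is a nondegenerate minimum at $K=0$. The transverse effective mass $M_\perp=1/\omega''(0)$ satisfies $M<M_\perp<\infty$.
\end{theorem}

\begin{proof}
1. Part (i) follows from \eqref{up}, \eqref{low} and Proposition \ref{pr:simple}.

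\noindent
2. Let $\psi(0)$ be the normalized positive eigenfunction of Lemma \ref{lem:zero}, with its single component $f_0$. For small real $k$, we project $\psi(0)$ onto the ground state of $h(k)$ and normalize. This gives a real analytic function with values in $\cD$. For $k>0$ it coincides with $\psi(k)$, since $\langle\psi(k),\psi(0)\rangle>0$.

Let $\dot f_{\pm1}$ be the derivatives at $k=0$ of the components $l=\pm1$. They are nonnegative, because $f_{\pm1}(0)=0$ and $f_{\pm1}(k)>0$ for $k>0$. Differentiating \eqref{system} at $k=0$, we obtain
$$
\Big(-\frac1{2\mu}\Delta_S+W_{\pm1}-\omega(0)\Big)\dot f_{\pm1}=\frac B{2M}\rho f_0>0 .
$$
By the strong maximum principle, $\dot f_{\pm1}>0$ on $S$. Both $x$ and $\partial_xV$ define bounded forms on $\cD$, so we may differentiate \eqref{FH} and \eqref{drift} at $k=0$. The result is
\begin{align*}
\frac1M-\omega''(0)&=\frac BM\int_S\rho f_0(\dot f_1+\dot f_{-1})\,d\sigma>0,\\
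\omega''(0)&=\frac1B\int_S(\partial_\rho V)f_0(\dot f_1+\dot f_{-1})\,d\sigma>0 .
\end{align*}

\noindent
3. For every $\epsilon>0$, assumption (V) provides a $Z$ with $V\geq-\epsilon-Z/|r|$. Part (iii) follows from Lemma \ref{lem:top} and the inequality $\omega<\Sigma$.
\end{proof}

\begin{remark}
The condition $\partial_\rho V\geq0$ cannot be dropped. Let $V=-U(\rho-R,z)$, where $U\geq0$ is a fixed nonzero smooth function of compact support and $R$ is large. Then $|V|\leq C\rho^2/R^2$, so $\omega(0)\geq\Sigma-O(R^{-2})$ by \eqref{coerc}. On the other hand, \eqref{shift} and \eqref{trial} give $\omega(BR)\leq\Sigma-c$, with $c>0$ independent of $R$. The minimum of the band is then not at $k=0$.
\end{remark}

\section{Concavity and a lower bound on the velocity}\label{sec:concave}

\subsection{Concavity in $k^2$}

\begin{theorem}\label{thm:concave}
Assume {\rm (V)} and {\rm (G)}. Then $s\mapsto\omega(\sqrt s)$ is strictly concave on $[0,\infty)$. Equivalently, $\omega'(k)/k$ is strictly decreasing for $k>0$.
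\end{theorem}

\begin{proof}
1. We first exhibit an invariant class of Gaussians. Let $\mathcal G$ be the set of families
$$
\varphi_k=\exp\big(c+bk^2-\alpha\rho^2-\beta z^2+k(u\zeta+v\bar\zeta)\big),\qquad k\geq0,
$$
where $c,b,u,v\in\R$ and $\alpha,\beta>0$ do not depend on $k$. Multiplication by $e^{-t|r|^2}$, $t>0$, preserves $\mathcal G$.

So does $e^{-th^0(k)}$. To see this, let the six parameters depend on $t$, and use $p_x^2+p_y^2=-4\partial_\zeta\partial_{\bar\zeta}$ and $L=\zeta\partial_\zeta-\bar\zeta\partial_{\bar\zeta}$ in \eqref{h2}. The equation $\partial_t\varphi_k=-h^0(k)\varphi_k$ holds for all $k$ provided that
\begin{gather*}
\dot\alpha=\frac{B^2}{8\mu}-\frac{2\alpha^2}\mu,\qquad \dot\beta=-\frac{2\beta^2}{\mu},\qquad \dot c=-\frac{2\alpha+\beta}{\mu},\qquad \dot b=\frac{2uv}{\mu}-\frac1{2M},\\
\dot u=\Big(\gamma\Sigma-\frac{2\alpha}\mu\Big)u+\frac B{2M},\qquad \dot v=-\Big(\gamma\Sigma+\frac{2\alpha}\mu\Big)v+\frac B{2M}.
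\end{gather*}
This system is real and does not involve $k$. Its solutions exist for all $t\geq0$, with $\alpha,\beta>0$. The resulting $\varphi_k$ is a differentiable curve in the Schwartz space, so it is the one given by the semigroup.

Finally, let $\varphi^*=e^{-|r|^2}$, which belongs to $\mathcal G$. For any family in $\mathcal G$,
\begin{equation}\label{gauss}
\langle\varphi^*,\varphi_k\rangle=\frac{\pi^{3/2}e^c}{(1+\alpha)(1+\beta)^{1/2}}\exp\Big(\Big(b+\frac{uv}{1+\alpha}\Big)k^2\Big).
\end{equation}
This is a positive multiple of a real exponential function of $k^2$.

\noindent
2. Suppose that $\nu$ is finite and has bounded support, so that $V$ is bounded. Put $\Xi_T(k)=\langle\varphi^*,e^{-Th(k)}\varphi^*\rangle$. The Dyson series
$$
e^{-Th(k)}=\sum_{n\geq0}\ \int_{t_0+\dots+t_n=T}e^{-t_0h^0(k)}|V|e^{-t_1h^0(k)}\cdots|V|e^{-t_nh^0(k)}\,dt_1\cdots dt_n,
$$
in which all $t_i\geq0$, converges in norm. We insert (G) for each factor $|V|$. By step 1, $\Xi_T(k)$ is a superposition of functions of the form \eqref{gauss}, with positive weights that do not depend on $k$. By H\"older's inequality, $\log\Xi_T(\sqrt s)$ is convex in $s$.

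The component $l=0$ of $\psi(k)$ is positive, so $\langle\varphi^*,\psi(k)\rangle>0$ for $k\geq0$. The spectral theorem gives
$$
\omega(k)=-\lim_{T\to\infty}T^{-1}\log\Xi_T(k).
$$
Hence $\omega(\sqrt s)$ is concave.

\noindent
3. In general, let $V_n$ be defined by the restriction of $\nu$ to $(0,n]$. This measure is finite, because $V$ is finite at $|r|=1$, and $V_n$ satisfies (V) for large $n$. As $n\to\infty$, the quadratic forms decrease pointwise to that of $h(k)$ on their common domain. Their infima therefore decrease to $\omega(k)$, and concavity passes to the limit.

If $\omega(\sqrt s)$ were affine on an interval, it would be affine on $(0,\infty)$ by analyticity. It is bounded, so it would be constant, contrary to Theorem \ref{thm:mono}.
\end{proof}

\begin{remark}
Without interaction, the mean separation of the two particles in the lowest fiber state is $k/B$. By \eqref{FH}, the actual mean separation is the fraction
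$$
\frac Bk\langle\psi(k),x\psi(k)\rangle=1-\frac{M\omega'(k)}k
$$
of this distance. Under (G), this fraction increases strictly from $1-M/M_\perp$ to $1$. The passage from centered to decentered states is thus analytic and monotone.
\end{remark}

\subsection{An explicit lower bound}

Concavity turns information on the values of $\omega$ into information on its derivative.

\begin{pr}\label{pr:lower}
Assume {\rm (V)}, {\rm (G)} and $V\geq-Z/|r|$. Let $k>0$, and let $\delta=\Sigma-\omega(k)$ be the binding energy. Then
\begin{equation}\label{lower}
\omega'(k)\geq\frac{k\,\delta}{16Z^2}\,\min\Big(\frac1{m_*^2},\frac{\delta^2}{4B^2}\Big).
\end{equation}
\end{pr}

\begin{proof}
Put $k_1=\max(4Zm_*,8ZB/\delta)$. By Lemma \ref{lem:top}, $\omega(k_1)\geq\omega(k)+\delta/2$, so $k_1>k$. Theorem \ref{thm:concave} then gives
$$
\frac{\omega'(k)}{2k}\geq\frac{\omega(k_1)-\omega(k)}{k_1^2-k^2}\geq\frac{\delta}{2k_1^2},
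$$
which is \eqref{lower}.
\end{proof}

\begin{remark}
For $V=-Z/|r|$, the bound \eqref{lower} has the correct order in $k$ at both ends of the band. Near $k=0$ this follows from Theorem \ref{thm:mono}. As $k\to\infty$, the trial state \eqref{trial} with $\epsilon=k^{-2/3}$ gives $\delta\geq(1-o(1))ZB/k$, so the right side of \eqref{lower} is at least of order $k^{-2}$. Concavity between $k/2$ and $k$, together with Lemma \ref{lem:top}, gives the matching bound $\omega'(k)\leq64ZB/(3k^2)$ for $k\geq8Zm_*$.
\end{remark}

\section{Currents across the field: Asymptotic velocity}\label{sec:current}

In the fiber representation, the velocity of the center of mass is $v=i[H,X]=(K-\bB\times r)/M$. Let $\psi_K$ be the ground state of $H(K)$ obtained by rotating $\psi(|K_\perp|)$, and let $\hat K=K_\perp/|K_\perp|$. The current carried by a state $\Psi$ in the direction of its transverse pseudomomentum is
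$$
\mathcal I(\Psi)=\langle\Psi,\hat K\cdot v\,\Psi\rangle .
$$
Fix $\delta>0$ so small that $\Delta=[\omega(0)+\delta,\Sigma-\delta]$ is nonempty, and put
$$
c_\delta=\min\{\omega'(k):k>0,\ \omega(k)\in\Delta\}.
$$

\begin{theorem}\label{thm:current}
Assume {\rm (V)}. Let $\Psi(K,r)=\beta(K)\psi_K(r)$, where $\beta\in L^2(\R^3)$ vanishes unless $\omega(|K_\perp|)\in\Delta$. Then $c_\delta>0$ and
$$
\mathcal I(e^{-itH}\Psi)\geq c_\delta\|\Psi\|^2,\qquad t\in\R .
$$
The transverse asymptotic velocity exists:
\begin{equation}\label{av}
\lim_{t\to\pm\infty}\frac1t\int_0^te^{isH}v_\perp e^{-isH}\Psi\,ds=\omega'(|K_\perp|)\,\hat K\,\Psi .
\end{equation}
Under the hypotheses of Proposition \ref{pr:lower},
$$
c_\delta\geq\frac{(2M)^{1/2}\delta^{3/2}}{16Z^2}\min\Big(\frac1{m_*^2},\frac{\delta^2}{4B^2}\Big).
$$
\end{theorem}

\begin{proof}
1. By Theorem \ref{thm:mono}, the set defining $c_\delta$ is a compact interval in $(0,\infty)$, and $c_\delta>0$. On this interval $\delta\leq\omega(k)-\omega(0)\leq k^2/2M$. Inserting $k\geq(2M\delta)^{1/2}$ and $\Sigma-\omega(k)\geq\delta$ in \eqref{lower} gives the last assertion.

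\noindent
2. The components of $\psi(k)$ are real, so $\langle\psi(k),y\psi(k)\rangle=0$. Together with \eqref{FH}, this gives $\langle\psi_K,v_\perp\psi_K\rangle=\omega'(|K_\perp|)\hat K$. Hence
$$
\mathcal I(e^{-itH}\Psi)=\int\omega'(|K_\perp|)\,|\beta(K)|^2\,dK\geq c_\delta\|\Psi\|^2 .
$$

\noindent
3. In the fiber $K$, the average in \eqref{av} is
$$
\beta(K)\,\frac1t\int_0^te^{is(H(K)-\cE(K))}v_\perp\psi_K\,ds .
$$
The eigenvalue $\cE(K)$ is simple. By the spectral theorem, this expression converges to $\beta(K)\langle\psi_K,v_\perp\psi_K\rangle\psi_K$. The norms $\|v_\perp\psi_K\|$ are bounded on the support of $\beta$, so \eqref{av} follows by dominated convergence.
\end{proof}

\section{Charged pairs}\label{sec:ion}

We now let $Q\neq0$. Complex conjugation and an exchange of the two particles allow us to assume $Q>0$. The cyclotron frequencies are $\Omega_1=q_1B/m_1$ and $\Omega_2=|q_2|B/m_2$.

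\subsection{The symmetry sectors}

In \eqref{red} we have $[\Pi_x,\Pi_y]=iQB$. Hence $a=(2QB)^{-1/2}(\Pi_y-i\Pi_x)$ is an annihilation operator, and we put $N=a^*a$. The operator \eqref{red} commutes with $P_z$, and it does not involve the guiding center of $X$, which only contributes an infinite multiplicity. Discarding that multiplicity and the term $P_z^2/2M$, we are left with
\begin{equation}\label{hion}
h=\frac{(p-\gamma A)^2}{2\mu}+\frac{QB}M\Big(N+\frac12\Big)+\frac{q^2B^2\rho^2}{2M}-\lambda(\zeta a^*+\bar\zeta a)+V
\end{equation}
on $\cK=\ell^2(\N_0)\otimes L^2(\R^3)$, where $\lambda=(qB/M)(QB/2)^{1/2}>0$.

This operator commutes with $J=N-L$. Let $\cK_j=\ker(J-j)$, and let $E_j$ be the bottom of the spectrum of $h$ on $\cK_j$, for $j\in\Z$. The levels $E_j$ with $j\geq0$ take the place of the band function. For numerical results on ${\rm He}^+$, see \cite{BPV}.

\begin{lemma}\label{lem:ion}
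Each $E_j$ is a simple isolated eigenvalue of $h$ on $\cK_j$. It has an eigenvector
$$
u_j=\sum_{n\geq0}|n\rangle\otimes f_{j,n}(\rho,z)e^{i(n-j)\theta}
$$
with $f_{j,n}>0$ on $S$ for all $n$, and $u_j$ lies in the domain of $N+p^2+\rho^2$. If $V$ is replaced by zero, the bottom of the spectrum on $\cK_j$ is
\begin{equation}\label{thr}
\Lambda_j=\tfrac12(\Omega_1+\Omega_2)+\Omega_2\max(0,-j).
\end{equation}
\end{lemma}

\begin{proof}
1. We diagonalize the operator $h^0$ obtained for $V=0$. Let $e_z=(0,0,1)$, and let
$$
d=r_\perp+\frac{\pi_1\times e_z}{q_1B}-\frac{\pi_2\times e_z}{q_2B}
$$
be the vector joining the two guiding centers. After the conjugation leading to \eqref{red}, the transverse components of $\pi_1,\pi_2,d$ are linear in $a,a^*,x,y,p_x,p_y$. They form three mutually commuting canonical pairs, with
$$
[\pi_{1,x},\pi_{1,y}]=iq_1B,\qquad[\pi_{2,x},\pi_{2,y}]=iq_2B,\qquad[d_x,d_y]=\frac{iQ}{|q_1q_2|B}.
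$$
These pairs exhaust the three transverse degrees of freedom. Let $N_1,N_2,N_3$ be their number operators. Then
\begin{equation}\label{modes}
h^0=\tfrac12(\Omega_1+\Omega_2)+\Omega_1N_1+\Omega_2N_2+\frac{p_z^2}{2\mu},\qquad J=N_1-N_2+N_3 .
\end{equation}
To check the second identity, note that $\pi_1^-$, $\pi_2^-$ and $d^-$ all raise $J$ by one. By the signs of the commutators, the first and third are creation operators and the second is an annihilation operator. So the two sides differ by a constant. The constant is zero because, after $1/2$ is added, each side is the Weyl quantization of a homogeneous quadratic polynomial. Formula \eqref{thr} follows from \eqref{modes}.

\noindent
2. On $\cK_j$ we have $N_3=j-N_1+N_2$. There, the domain and the form domain of $h^0$ are thus those of $N_1+N_2+N_3+p_z^2$. They are also those of $N+p^2+\rho^2$, since positive definite quadratic Hamiltonians in the same variables have the same domain. In particular $V$ is relatively compact on $\cK_j$.

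The joint eigenvectors of $N_1,N_2,N_3$ have components of the form polynomial times Gaussian. So \eqref{trial} applies, and $E_j<\Lambda_j$ is a discrete eigenvalue. In terms of the components indexed by $n$, the form of \eqref{hion} on $\cK_j$ is of the type \eqref{form}, with $c_n=\lambda(n+1)^{1/2}$. Its domain is stable under $f\mapsto\overline f$ and $f\mapsto|f|$, and Lemma \ref{lem:PF} completes the proof.
\end{proof}

\subsection{Ordering of the levels}

\begin{theorem}\label{thm:ion}
Assume {\rm (V)}, $q_1>0>q_2$ and $Q>0$. Then
$$
0<E_{j+1}-E_j<\frac{QB}M\quad(j\geq0),\qquad E_j-E_{j+1}>\Omega_2\quad(j<0).
$$
In particular, the ground state of $h$ is simple and has $J=0$.
\end{theorem}

\begin{proof}
1. Put $u=u_j$, $w=u_{j+1}$ and $\eta=E_{j+1}-E_j$. By Lemma \ref{lem:ion}, the three numbers
$$
D=\langle w,\bar\zeta u\rangle,\qquad F=\langle w,e^{-i\theta}(\partial_\rho V)u\rangle,\qquad Y=\langle w,a^*u\rangle
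$$
are positive. The identity \eqref{comm} holds on the domain of $N+p^2+\rho^2$, with the same proof, and $T$ may now also contain $a$ and $a^*$. From $[h,a^*]=(QB/M)a^*-\lambda\bar\zeta$ we get $(\eta-QB/M)Y=-\lambda D$. Hence
\begin{equation}\label{etaup}
M\eta<QB .
\end{equation}
This is the counterpart of \eqref{up}.

\noindent
2. For the counterpart of \eqref{low}, we use the equations of motion
\begin{gather*}
[h,\pi_1^-]=\Omega_1\pi_1^-+ie^{-i\theta}\partial_\rho V,\qquad
[h,\pi_2^-]=-\Omega_2\pi_2^--ie^{-i\theta}\partial_\rho V,\\
[h,\bar\zeta]=-i\big(\pi_1^-/m_1-\pi_2^-/m_2\big).
\end{gather*}
With $s_1=\langle w,\pi_1^-u\rangle$ and $s_2=\langle w,\pi_2^-u\rangle$, they give
$$
(\eta-\Omega_1)s_1=iF,\qquad(\eta+\Omega_2)s_2=-iF,\qquad\eta D=-i(s_1/m_1-s_2/m_2).
$$
Eliminating $s_1$ and $s_2$, and using $m_1\Omega_1-m_2\Omega_2=QB$, we find
$$
\eta\,(\eta-\Omega_1)(\eta+\Omega_2)\,D=\frac{M\eta-QB}{m_1m_2}\,F .
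$$
The right side is negative by \eqref{etaup}. Therefore
\begin{equation}\label{alt}
\eta\in(-\infty,-\Omega_2)\cup(0,QB/M).
\end{equation}

\noindent
3. It remains to decide between the two intervals. Replace $V$ by $tV$. The corresponding $E_j(t)$ is finite and concave on $\R$, hence continuous. For $0<t\leq1$ the potential $tV$ satisfies (V), so $\eta(t)$ obeys \eqref{alt} and stays in one of the two intervals. The closure of that interval contains $\eta(0)=\Lambda_{j+1}-\Lambda_j$. By \eqref{thr}, this number is $0$ if $j\geq0$ and $-\Omega_2$ if $j<0$. The theorem follows.
\end{proof}

The spacing $QB/M$ is that of the Landau levels of a point particle with the charge and mass of the ion. Theorem \ref{thm:ion} thus says, as Theorem \ref{thm:mono} does for the atom, that the composite system moves across the field as if it were heavier than the sum of its parts.

\end{document}
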